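# A short proof of localization and descent for the K-theory of quotient stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishna and Ravi proved localization, excision, Nisnevich descent and regular blow-up descent for the K-theory of nice quotient stacks with the resolution property. We give a short proof that works with bounded complexes only. It uses no compact generation, no Thomason–Neeman localization theorem, no Grothendieck duality, and no previously known projective bundle or blow-up formula. For localization, niceness is needed only on the open substack. An example shows that it cannot be dropped there.

## 1. Introduction

Let $\mathbb K(X)$ be the nonconnective K-theory of the category $\mathrm{Perf}(X)$ of perfect complexes on a stack $X$. Let $\mathbb K(X\text{ on }Z)$ be that of the subcategory $\mathrm{Perf}_Z(X)$ of complexes that vanish off a closed substack $Z$.

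We say that $X$ has the *resolution property* if every coherent sheaf is a quotient of a vector bundle. It has *finite cohomological dimension* if, for some $c$, we have $H^n(X,F)=0$ for all $n>c$ and all quasi-coherent $F$.

**Theorem 1.** *Let $X$ be a noetherian algebraic stack, $Z$ a closed substack, and $U=X\setminus Z$.*

1. *(Localization.) Suppose that $X$ has affine diagonal and the resolution property, and that $U$ has finite cohomological dimension. Then $\mathbb K(X\text{ on }Z)\to\mathbb K(X)\to\mathbb K(U)$ is a fibre sequence.*
2. *(Excision.) Let $f:W\to X$ be representable and étale, and suppose that $f^{-1}Z\to Z$ is an isomorphism on reduced stacks. Then $f^*:\mathbb K(X\text{ on }Z)\to\mathbb K(W\text{ on }f^{-1}Z)$ is an equivalence.*
3. *(Nisnevich descent.) If, in (2), both $(X,Z)$ and $(W,f^{-1}Z)$ satisfy the hypotheses of (1), then $\mathbb K(X)\simeq\mathbb K(W)\times_{\mathbb K(f^{-1}U)}\mathbb K(U)$.*
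4. *(Blow-ups.) Let $Y\subset X$ be a regular closed immersion of codimension $d$, with blow-up $X'$ and exceptional divisor $E$. Then $\mathbb K(X)\simeq\mathbb K(X')\times_{\mathbb K(E)}\mathbb K(Y)$.*

*The fibre products are homotopy pullbacks, and the equivalences are induced by pullback of complexes.*

A *nice quotient stack* over a field $k$ is a stack $[S/G]$, where $S$ is a separated scheme of finite type, $G$ is an affine group scheme of finite type, and either $G$ is linearly reductive or $\operatorname{char}k=0$. Theorem 1 contains the main theorem of Krishna and Ravi (see §6):

**Corollary 2** ([KR, Theorem 1.1]). *On nice quotient stacks with the resolution property, $\mathbb K$ satisfies localization, excision, Nisnevich descent and descent for regular blow-ups.*

### Previous proofs

For schemes, these results are due to Thomason–Trobaugh [TT] and Thomason [T2]; see also [CHSW]. For stacks, the shortest proofs I know are the following.

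* **Localization.** Both [KR] and the streamlined proof of Hoyois–Krishna [HK, §3] pass to unbounded derived categories. They show that these are compactly generated, using Hall–Rydh [HR], and identify the compact objects with the perfect ones. They then apply Neeman's localization theorem [N].
* **Excision.** [KR] uses Cartan–Eilenberg resolutions of unbounded complexes. [HK] uses flat descent for the dg category of perfect complexes.
* **Blow-ups.** [KR] transfers the projective bundle theorem and the lemmas of [T2] and [CHSW] to stacks. Bergh–Schnürer [BS] and Khan [Kh] construct semiorthogonal decompositions for $E$ and for $X'$. They do so first on unbounded categories, using Grothendieck duality for $E\subset X'$. Khan then deduces (4).

These later papers also cover stacks not considered here, such as non-noetherian or derived ones.

### What is new

The main contribution is the proof, given in §§3–5.

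* Localization follows from two elementary lemmas. They replace both compact generation and Neeman's theorem.
* For blow-ups, we filter $\mathrm{Perf}(E)$ by vanishing conditions and filter $\mathrm{Perf}(X')$ by the *inverse image* of that filtration. The two filtrations are then exhaustive and compatible by definition, and the comparison map on each graded piece is the identity. What remains is to identify the bottom terms and to compute with one two-term complex.

There are two by-products. First, (1) makes no cohomological assumption on $X$ itself. It therefore applies to stacks, such as many $[S/\mathrm{GL}_n]$ in positive characteristic, on which perfect complexes are not compact and the earlier proofs do not apply. Second, §7 shows that (1) fails without the assumption on $U$. I have not found either statement in the literature.

Several ideas are borrowed. The plan of extending morphisms, and extending objects up to summands, is that of [TT, §5]. Lemmas 3 and 4 adapt arguments that Orlov used for singularity categories of schemes [O, §2]. The dévissage in §4 is classical for schemes ([TT, 2.6.3], [O, §§2–3]). Comparing two filtrations is the strategy of [CHSW], and checking adjunctions locally is the method of [BS].

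## 2. Standard facts

All stacks are noetherian and algebraic. Functors are derived unless stated otherwise. We write $D^b_{qc}(X)$ for the category of complexes with bounded quasi-coherent cohomology. A *thick* subcategory is a full triangulated subcategory closed under summands. On an affine scheme, $\mathcal O$ generates $\mathrm{Perf}$ as a thick subcategory.

We use one fact about K-theory ([S], [BGT, §§5, 9]). Consequently, Theorem 1 holds for every localizing invariant.

**(K)** Let $\rho:\mathcal A\to\mathcal B$ be an exact functor of small stable ∞-categories, or of pretriangulated dg categories. Suppose that $\mathcal A/\ker\rho\to\mathcal B$ is fully faithful on homotopy categories, and that every object of $\mathcal B$ is a summand of an object in its image. Then $\mathbb K(\ker\rho)\to\mathbb K(\mathcal A)\to\mathbb K(\mathcal B)$ is a fibre sequence, naturally in $\rho$.

In particular, (K) applies if $\rho$ has a left adjoint $\lambda$ with invertible unit. Indeed, the counit then has its cones in $\ker\rho$, so $\lambda$ induces an inverse to $\mathcal A/\ker\rho\to\mathcal B$.

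We use three facts about sheaves.

**(S1)** For a representable morphism $f$, the right adjoint $f_*$ of $f^*$ has bounded cohomological amplitude, commutes with flat base change, and satisfies the projection formula. These statements are local on the target, so they reduce to the case of algebraic spaces.

**(S2)** A quasi-coherent sheaf is the filtered union of its coherent subsheaves [LM, 15.4].

**(S3)** If $X$ has affine diagonal, then $H^n(X,-)$ commutes with filtered colimits of quasi-coherent sheaves, and $D^b(\mathrm{QCoh}\,X)\simeq D^b_{qc}(X)$.

To recall why (S3) holds, take a smooth cover $u:\operatorname{Spec}A\to X$. Its fibre powers are affine, so its Čech complex computes cohomology. This gives the first assertion. Next, every quasi-coherent sheaf embeds in some $u_*N$ with $N$ an injective $A$-module. In both categories $\mathrm{Ext}^n(F,u_*N)=\mathrm{Ext}^n_A(u^*F,N)=0$ for $n>0$. So the two categories have the same Ext groups between sheaves, and sheaves generate both.

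## 3. Localization

Call a map of perfect complexes on $X$ a *$U$-isomorphism* if it is invertible over $U$.

**Lemma 3.** *Let $X$ have affine diagonal and the resolution property, and let $M\in D^b_{qc}(X)$ vanish on $U$. For every perfect $P$ and every $\varphi:P\to M$, there is a $U$-isomorphism $s:P'\to P$ with $\varphi s=0$.*

*Proof.* The class of $M$ for which the conclusion holds is closed under shifts. It is also closed under extensions: given a triangle $M_1\to M\to M_2$, first kill the map to $M_2$, then lift to $M_1$ and kill the lift. So we may assume that $M$ is a sheaf.

The functor $\mathrm{Hom}(P,-)=H^0(X,P^\vee\otimes-)$ commutes with filtered colimits of quasi-coherent sheaves, by (S3) and the hypercohomology spectral sequence. By (S2) we may therefore assume that $M$ is coherent. Then $M$ is killed by a power of the ideal $I$ of $Z$. Using extensions again, we may assume that $IM=0$.

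Choose a surjection $V\to I$ from a vector bundle. The Koszul complex of $V\to\mathcal O_X$ is exact over $U$, and it is the cone of the map
$$\varepsilon:\ J=[\cdots\to\Lambda^2V\to V]\longrightarrow\mathcal O_X ,$$
where $V$ sits in degree $0$. Thus $s=\varepsilon\otimes P:J\otimes P\to P$ is a $U$-isomorphism. We have $\varphi s=(\varepsilon\otimes M)\circ(J\otimes\varphi)$, and $\varepsilon\otimes M$ is the zero chain map because $IM=0$. ∎

**Lemma 4.** *Let $U$ be a stack with affine diagonal and finite cohomological dimension. Let $\mathcal T\subset\mathrm{Perf}(U)$ be thick. If every coherent sheaf is a quotient of a vector bundle in $\mathcal T$, then $\mathcal T=\mathrm{Perf}(U)$.*

*Proof.* Let $C$ be a perfect complex with no cohomology above degree $m$. By (S3), represent it by a complex of quasi-coherent sheaves. By (S2), some coherent sheaf of $m$-cocycles surjects onto $\mathcal H^m(C)$. Cover that sheaf by a vector bundle $V\in\mathcal T$. The cone of $V[-m]\to C$ then has no cohomology above degree $m-1$.

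Start from any perfect $P$ and iterate. For each $N$ we obtain a map $P\to C$ whose fibre lies in $\mathcal T$, where $C$ has no cohomology above degree $-N$. For large $N$, finite cohomological dimension gives
$$\mathrm{Hom}(P,C)=H^0(U,P^\vee\otimes C)=0 .$$
So $P$ is a summand of the fibre. ∎

**Proof of (1).** Let $\iota:U\to X$ be the inclusion. We check the hypotheses of (K) for $\iota^*:\mathrm{Perf}(X)\to\mathrm{Perf}(U)$.

Fix a perfect complex $P$. For $M\in D^b_{qc}(X)$ put
$$h(M)=\varinjlim_{P'\to P}\mathrm{Hom}(P',M),$$
where $P'\to P$ runs over the $U$-isomorphisms. By the calculus of fractions, this colimit is filtered, and for perfect $Q$ the group $h(Q)$ is the group of maps $P\to Q$ in $\mathrm{Perf}(X)/\mathrm{Perf}_Z(X)$.

The functor $h$ is homological, and by Lemma 3 it kills every complex that vanishes on $U$. The cone of $Q\to\iota_*\iota^*Q$ vanishes on $U$. Hence
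$$h(Q)=h(\iota_*\iota^*Q)=\varinjlim\mathrm{Hom}(\iota^*P',\iota^*Q)=\mathrm{Hom}(\iota^*P,\iota^*Q).$$
This proves full faithfulness.

It follows that the summands of the objects $\iota^*Q$ form a thick subcategory $\mathcal T$. Let $F$ be a coherent sheaf on $U$. By (S2), $F$ is the restriction of a coherent subsheaf of $\mathcal H^0(\iota_*F)$, and that subsheaf is a quotient of a vector bundle on $X$. Lemma 4 now gives $\mathcal T=\mathrm{Perf}(U)$. ∎

## 4. Excision and Nisnevich descent

**Proof of (2).** We may take $Z$ reduced. Then $f^{-1}Z$ is reduced, so $f^{-1}Z\cong Z$. Let $a:Z\to X$ and $b:Z\to W$ be the inclusions. For a coherent sheaf $F$ on $Z$ we have
$$f^*a_*F=b_*F,\qquad f_*b_*F=a_*F .$$
Under these identifications, the unit of $(f^*,f_*)$ at $a_*F$ and the counit at $b_*F$ are the identity.

Every bounded complex with coherent cohomology supported on $Z$ is built from such sheaves by finitely many shifts and extensions. So the unit is invertible on $\mathrm{Perf}_Z(X)$, and the counit is invertible on $\mathrm{Perf}_Z(W)$.

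If $N\in\mathrm{Perf}_Z(W)$, then $f_*N$ restricts to $N$ on $W$ and to $0$ on $U$. Since $W\sqcup U\to X$ is an étale cover, $f_*N$ lies in $\mathrm{Perf}_Z(X)$. Thus $f^*:\mathrm{Perf}_Z(X)\to\mathrm{Perf}_Z(W)$ is an equivalence. ∎

**Proof of (3).** By (1) and (2), $f^*$ induces an equivalence from the fibre of $\mathbb K(X)\to\mathbb K(U)$ to the fibre of $\mathbb K(W)\to\mathbb K(f^{-1}U)$. ∎

## 5. Blow-ups

If $d=0$, then $X=X'\sqcup Y$ and $E$ is empty, so (4) is clear. Assume $d\ge1$, and name the maps as follows:
$$\begin{array}{ccc}E&\xrightarrow{\ j\ }&X'\\ {\scriptstyle q}\downarrow&&\downarrow{\scriptstyle p}\\ Y&\xrightarrow{\ i\ }&X.\end{array}$$
Let $I$ be the ideal of $Y$, so that $\mathcal O(1)=I\mathcal O_{X'}$ is the ideal of $E$. Since $\bigoplus I^n/I^{n+1}=\mathrm{Sym}(I/I^2)$, the map $q$ is a $\mathbb P^{d-1}$-bundle, and
$$q_*\mathcal O_E(n)=I^n/I^{n+1}\quad(n\ge0),\qquad q_*\mathcal O_E(n)=0\quad(-d<n<0).\tag{A}$$
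For $F\in\mathrm{Perf}(X')$, the sequence $0\to\mathcal O(1)\to\mathcal O\to j_*\mathcal O_E\to0$ gives triangles
$$p_*(F(n+1))\to p_*(F(n))\to i_*q_*(j^*F(n)).\tag{B}$$

**Lemma 5.** *Let $\pi$ be $p$ or $q$.*

*(a) If $F$ is perfect and $\pi_*(F(-s))=0$ for $0\le s<d$, then $F=0$.*

*(b) The functor $\pi_*$ preserves perfect complexes, and the unit $G\to\pi_*\pi^*G$ is invertible for perfect $G$.*

*Proof.* The statements are smooth-local on $X$. So let $X=\operatorname{Spec}A$, with $I$ generated by $d$ elements. The source $T$ of $\pi$ is then a closed subscheme of $\mathbb P^{d-1}_A$.

The Koszul complex of the $d$ homogeneous coordinates is exact on $T$. Hence a thick subcategory containing $d$ consecutive twists $\mathcal O_T(n)$ contains all twists. Every coherent sheaf is a quotient of a finite sum of twists. By Lemma 4, *any $d$ consecutive twists generate $\mathrm{Perf}(T)$.*

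In (a), we have $\mathrm{RHom}(\mathcal O(s),F)=0$ for $0\le s<d$. Therefore $\mathrm{Hom}(F,F)=0$ and $F=0$.

For (b), the natural map $I^n\to p_*\mathcal O(n)$ is invertible for large $n$ by Serre's theorems. By (A), (B) and descending induction, it is invertible for all $n\ge0$. So $\pi_*\mathcal O=\mathcal O$ in both cases. The unit is thus invertible at $\mathcal O$, hence at every perfect complex. Finally, for $-d<n<0$, (A) and (B) give $q_*\mathcal O(n)=0$ and $p_*\mathcal O(n)=\mathcal O$. So $\pi_*$ sends $d$ consecutive twists to perfect complexes. ∎

**Proof of (4).** Define $\rho_s:\mathrm{Perf}(E)\to\mathrm{Perf}(Y)$ by $\rho_sF=q_*(F(-s))$. For $0\le r<d$ put
$$\mathcal B_r=\{F\in\mathrm{Perf}(E):\rho_sF=0\text{ for }r<s<d\},$$
$$\mathcal A_r=\{F\in\mathrm{Perf}(X'):j^*F\in\mathcal B_r\}.$$
By definition, $\mathcal B_{d-1}=\mathrm{Perf}(E)$ and $\mathcal A_{d-1}=\mathrm{Perf}(X')$.

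*Step 1: the functors $q^*:\mathrm{Perf}(Y)\to\mathcal B_0$ and $p^*:\mathrm{Perf}(X)\to\mathcal A_0$ are equivalences.*

By (A) and the projection formula, $q^*$ lands in $\mathcal B_0$. Since $j^*p^*=q^*i^*$, the functor $p^*$ lands in $\mathcal A_0$. Both are fully faithful by Lemma 5(b).

Let $F$ lie in $\mathcal B_0$ or $\mathcal A_0$, and let $\pi$ be $q$ or $p$ accordingly. The cone $C$ of $\pi^*\pi_*F\to F$ lies in the same category, and $\pi_*C=0$. Moreover $\pi_*(C(-s))=0$ for $0<s<d$. For $q$ this is the definition of $\mathcal B_0$, and for $p$ it follows from (B) by induction on $s$. So $C=0$ by Lemma 5(a).

*Step 2: for $0<r<d$, the functors $\rho_r:\mathcal B_r\to\mathrm{Perf}(Y)$ and $\rho_rj^*:\mathcal A_r\to\mathrm{Perf}(Y)$ have left adjoints with invertible unit.*

On $\mathrm{Perf}(E)$, the left adjoint of $\rho_r$ is $\lambda G=(q^*G)(r)$. We have $\rho_s\lambda G=G\otimes q_*\mathcal O(r-s)$. By (A), $\lambda$ lands in $\mathcal B_r$ and its unit is invertible.

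Since $E$ is a Cartier divisor, $j_*$ preserves perfect complexes. Dualizing the adjunction $(j^*,j_*)$ shows that, on perfect complexes, $j^*$ has the left adjoint $j_\sharp F=(j_*(F^\vee))^\vee$. We claim that the unit
$$\eta:\lambda G\to j^*j_\sharp\lambda G$$
becomes invertible under $\rho_s$ for $r\le s<d$. This suffices: the cases $s>r$ show that $j_\sharp\lambda$ lands in $\mathcal A_r$, and the case $s=r$ shows that its unit is invertible.

The claim is smooth-local on $X$, and the $G$ that satisfy it form a thick subcategory. So we may take $X$ affine and $G=\mathcal O_Y$. Then $j_\sharp\lambda G$ is the dual of $j_*\mathcal O_E(-r)=[\mathcal O(1-r)\to\mathcal O(-r)]$, namely
$$j_\sharp\lambda G=[\mathcal O(r)\to\mathcal O(r-1)]\quad\text{in degrees }0\text{ and }1 .$$
The differential vanishes on $E$, and $\eta$ is the inclusion of the degree $0$ cohomology $\mathcal O_E(r)$. So the cone of $\eta$ is $\mathcal O_E(r-1)[-1]$. By (A), $\rho_s$ kills this cone, because $-d<r-1-s<0$.

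*Step 3: conclusion.*

The kernels of the two functors in Step 2 are $\mathcal B_{r-1}$ and $\mathcal A_{r-1}$. So (K) gives a map of fibre sequences
$$\begin{array}{ccccc}\mathbb K(\mathcal A_{r-1})&\to&\mathbb K(\mathcal A_r)&\xrightarrow{\ \rho_rj^*\ }&\mathbb K(Y)\\ \downarrow{\scriptstyle j^*}&&\downarrow{\scriptstyle j^*}&&\Vert\\ \mathbb K(\mathcal B_{r-1})&\to&\mathbb K(\mathcal B_r)&\xrightarrow{\ \ \rho_r\ \ }&\mathbb K(Y).\end{array}\tag{C}$$
The left square is therefore cartesian. Paste these squares for $r=1,\dots,d-1$ and apply Step 1. ∎

This completes the proof of Theorem 1.

## 6. Nice quotient stacks

**Proof of Corollary 2.** A nice quotient stack $[S/G]$ is noetherian. Its diagonal is affine because $S$ is separated and $G$ is affine. Its open substacks are again nice quotient stacks. So we need only show that it has finite cohomological dimension.

Embed $G$ in a linearly reductive group $H$: take $H=G$ if $G$ is linearly reductive, and $H=\mathrm{GL}_n$ in characteristic zero. The map $[S/G]\to BH$ is representable, and quasi-coherent sheaves on $BH$ have no higher cohomology. Now (S1) gives the bound. ∎

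Two remarks match our formulation with that of [KR].

*The Nisnevich site.* In [KR, §4], descent is stated on the site of $G$-schemes that have an ample family of equivariant line bundles. Their quotient stacks have the resolution property [T1, Lemmas 2.4 and 2.6], so (3) applies to every distinguished square. These squares form a complete, regular and bounded cd-structure [HKO, Theorem 2.3]. For such a structure, a presheaf satisfies descent if it vanishes on the empty scheme and makes the distinguished squares cartesian [V]. This formal translation concerns only the site and is the same as in [KR].

*The model of $\mathbb K$.* In [KR], nonconnective K-theory is defined as the Bass construction $K^B$ on connective K-theory $K$. It agrees with $\mathbb K$ by the usual argument. The bottom row of (C), for the zero section of $X\times\mathbb A^2$, gives $\mathbb K(\mathbb P^1_X)\simeq\mathbb K(X)^2$. Part (3) gives Mayer–Vietoris for the standard cover of $\mathbb P^1_X$. By (1), both facts also hold with supports. As in [TT, §6], they yield Bass's fundamental sequence for $\mathbb K$ in all degrees.

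So the Bass construction leaves $\mathbb K$ unchanged, and $K\to\mathbb K$ induces a map $K^B\to\mathbb K$. This map is bijective on $\pi_n$ for $n\ge0$. On both sides, $\pi_{n-1}(X)$ is naturally the cokernel of $\pi_n(X[t])\oplus\pi_n(X[t^{-1}])\to\pi_n(X[t^{\pm1}])$. By descending induction, the map is an equivalence.

## 7. Niceness cannot be dropped

This section is not needed for the results above.

**Proposition 6.** *Let $k$ have characteristic $\ell>0$. Let $G=\mathrm{GL}_\ell$ act by conjugation on the variety $S$ of singular $\ell\times\ell$ matrices. Put $X=[S/G]$, let $U$ be the locus of rank $\ell-1$, and let $Z$ be its complement. Then $X$ has affine diagonal and the resolution property, but $\mathbb K(X\text{ on }Z)\to\mathbb K(X)\to\mathbb K(U)$ is not a fibre sequence.*

*Proof.* The first assertion holds because $S$ is affine. Let $\mathcal T\subset\mathrm{Perf}(U)$ be the thick subcategory generated by restrictions from $X$. The proof of full faithfulness in §3 used no hypothesis on $U$. So the cofibre of $\mathbb K(X\text{ on }Z)\to\mathbb K(X)$ is $\mathbb K(\mathcal T)$, and it suffices to show that $K_0(\mathcal T)\to K_0(U)$ is not surjective.

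Identify $k^\ell$ with $N=k[x]/(x^\ell)$. Let $e=d/dx$, and let $f$ be multiplication by $x$. Then
$$e^\ell=f^\ell=0,\qquad ef-fe=1,$$
and these relations present the algebra $\mathrm{End}(N)$. The line $ke\subset S$ is fixed pointwise by the centre $\mathbb G_m$ and by the subgroup $\alpha_\ell$ with Lie algebra $ke$. Its generic point $te$ lies in $U$. Taking the part of central weight one in the fibre at $te$ gives an exact functor
$$\Phi:\mathrm{Perf}(U)\to D^b(\mathrm{mod}\,R),\qquad R=k(t)[e]/(e^\ell).$$

Let $V$ be a vector bundle on $X$. Its fibre at $0$ is a representation of $G$. On the weight one part of this fibre, the identity matrix in $\operatorname{Lie}G$ acts as $1$, so the relations above hold. This part is therefore a sum of copies of $N$, and in particular is free over $k[e]/(e^\ell)$. Freeness means that the rank of $e^{\ell-1}$ attains its upper bound, $1/\ell$ of the dimension. So freeness persists at the generic point of the line, and $\Phi(V|_U)$ is a free $R$-module.

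Vector bundles generate $\mathrm{Perf}(X)$, because the step in the proof of Lemma 4 shortens the Tor-amplitude until a shifted vector bundle remains. Hence $\Phi(\mathcal T)$ consists of perfect complexes over the local ring $R$. Their Euler characteristics over $k(t)$ are divisible by $\ell$.

On the other hand, the kernel of the universal matrix is a line bundle $L$ on $U$ of weight one, so $\Phi(L)$ has dimension $1$. Thus $[L]$ is not in the image of $K_0(\mathcal T)$. ∎
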